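\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\setlist[enumerate]{label={\rm (\arabic*)},leftmargin=4.5ex,topsep=0.3ex,itemsep=0ex}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmstar}{Theorem}
\renewcommand{\thethmstar}{\Alph{thmstar}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\id}{\operatorname{id}}
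\newcommand{\ot}{\otimes}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf Bounded cohomology and pairs of \vspace{0.5ex}\\ Cartan subalgebras in a II$_1$ factor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We prove that two Cartan subalgebras of a II$_1$ factor have the same bounded cohomology in every degree, provided that their relative position satisfies a finiteness condition. No deformation or approximation property is assumed. We also prove that an exact group with a nonzero bounded cohomology class with mixing coefficients, in any degree, is properly proximal. If such a group is weakly amenable, all its group measure space II$_1$ factors have a unique Cartan subalgebra.
\end{abstract}

\section{Introduction}

A free ergodic probability measure preserving (pmp) action $\Gamma \actson (X,\mu)$ of a countably infinite group gives rise to a II$_1$ factor $M = L^\infty(X) \rtimes \Gamma$ in which $A = L^\infty(X)$ is a \emph{Cartan subalgebra}, that is, a maximal abelian subalgebra whose normalizer $\cN_M(A)$ generates $M$. By \cite{FM77}, the inclusion $A \subset M$ determines the orbit equivalence relation. So orbit equivalence invariants become invariants of $M$ whenever the Cartan subalgebra is unique up to unitary conjugacy.

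Uniqueness was first proved in \cite{OP07}, for profinite actions of free groups. A group is called \emph{Cartan-rigid} if uniqueness holds for all its free ergodic pmp actions. Nonabelian free groups \cite{PV11}, nonelementary hyperbolic groups \cite{PV12} and weakly amenable properly proximal groups \cite{BIP18} are Cartan-rigid. Very recently, uniqueness was proved for the Bernoulli actions of all nonamenable groups \cite{Zh26}. On the other hand, uniqueness can fail \cite{CJ82,OP08,SV11}, and Krogager and Vaes \cite{KV15} constructed II$_1$ factors with exactly two group measure space decompositions.

This raises the question of what two Cartan subalgebras of the same II$_1$ factor must have in common. Popa and Vaes conjectured a cohomological answer (see \cite{Po13}): a group with a nonzero $\ell^2$-Betti number, in any positive degree, should be Cartan-rigid.

\emph{This paper does not prove that conjecture.} We study its analogue for bounded cohomology and obtain results in all degrees, each under an additional hypothesis. The first hypothesis only concerns the relative position of the two Cartan subalgebras. Roughly, we say that $(A,B)$ is of \emph{finite type} if $L^2(M)$ is a direct sum of finitely generated $A$-$B$-bimodules in a way that is respected by both normalizers (Definition \ref{def.finite-type}). All pairs of Cartan subalgebras exhibited in \cite[Section 6]{KV15} are of finite type, and so are many pairs built from infinite tensor products (Section \ref{sec.examples}).

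\begin{thmstar}\label{thmA}
Let $A$ and $B$ be Cartan subalgebras of a separable II$_1$ factor, with associated equivalence relations $\cR$ and $\cS$. If $(A,B)$ is of finite type, then $H^n_b(\cR) \cong H^n_b(\cS)$ for all $n \geq 0$.
\end{thmstar}

With nontrivial coefficients, bounded cohomology obstructs the existence of a second Cartan subalgebra. Mixing coefficient modules are defined in Section \ref{sec.bounded}. They include all mixing unitary representations on separable Hilbert spaces and the spaces $\ell^p(\Gamma)$, $1 \leq p < \infty$.

\begin{thmstar}\label{thmB}
Let $\Gamma$ be a countably infinite group such that $H^n_b(\Gamma,E) \neq 0$ for some $n \geq 1$ and some mixing coefficient module $E$. Let $\Gamma \actson (X,\mu)$ be a free ergodic pmp action and put $A = L^\infty(X)$. A Cartan subalgebra $B \subset A \rtimes \Gamma$ is unitarily conjugate to $A$ in each of the following cases.
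\begin{enumerate}
\item\label{B1} The pair $(A,B)$ is of finite type.
\item\label{B2} The group $\Gamma$ is exact and $B$ is weakly compact in the sense of \cite{OP07}.
\item\label{B3} The group $\Gamma$ is weakly amenable.
\end{enumerate}
\end{thmstar}

Cases \ref{B2} and \ref{B3} follow from \cite{BIP18} once we know that $\Gamma$ is properly proximal, which we prove in Theorem \ref{thm.pp}. Earlier applications of bounded cohomology to II$_1$ factors, such as \cite{CS11} and the recent primeness theorem of \cite{Ch26}, use quasi-cocycles with values in representations that are weakly contained in the regular representation, and thus concern degree two. In Theorem \ref{thmB}, the degree is arbitrary and no spectral gap is needed.

To prove Theorems \ref{thmA} and \ref{thmB}\ref{B1}, we start from the abelian algebra generated by the left action of $A$ and the right action of $B$ on $L^2(M)$. This algebra and the commuting actions of the two normalizers are also the starting point of \cite[Section 2]{Zh26}. For a pair of finite type, we obtain commuting nonsingular actions of $\cR$ and $\cS$ on a space $Z$. When $A$ and $B$ are not conjugate, these actions have no fundamental domain, so that $Z$ is not a measure equivalence coupling. The main point is that both actions are nevertheless \emph{amenable}. We construct the required Reiter functions from the Fourier coefficients of vectors cut down by small projections of $B$. Amenable actions can be used to compute bounded cohomology \cite{BM02,Mo01}, and this allows us to pass from $\cR$ to $\cS$ in the spirit of the induction of \cite{MS06}.

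To prove Theorem \ref{thm.pp}, we move the vertices of a bounded cocycle to infinity, one at a time. Prisms between a simplex and a distant translate are also used in \cite{TD26}, where it is shown that inner amenable groups have vanishing $\ell^2$-Betti numbers.

\section{Preliminaries}

All II$_1$ factors have separable predual. We denote by $J$ the canonical conjugation on $L^2(M)$.

\subsection{Cartan subalgebras}\label{sec.cartan}

Let $A = L^\infty(X,\mu)$ be a Cartan subalgebra of a II$_1$ factor $M$, with equivalence relation $\cR$. We write $[x]$ for the class of $x \in X$. Every $u \in \cN_M(A)$ induces a transformation $x \mapsto ux$ of $X$. If $G < \cN_M(A)$ is countable and $(A \cup G)'' = M$, then $[x] = Gx$ for a.e.\ $x$. By \cite{FM77}, we can identify $L^2(M)$ with $L^2(\cR)$ in such a way that
\begin{equation}\label{eq.FM}
\|\eta\|^2 = \int_X \sum_{x' \in [x]} |\eta(x,x')|^2 \, d\mu(x) \; , \quad (a\eta)(x,x') = a(x) \eta(x,x') \; , \quad |(u\eta)(ux,x')| = |\eta(x,x')|
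\end{equation}
for all $a \in A$ and $u \in \cN_M(A)$.

We use Popa's conjugacy criterion \cite[Theorem A.1]{Po01}: two Cartan subalgebras $A,B \subset M$ are unitarily conjugate if $L^2(M)$ has a nonzero $A$-$B$-subbimodule of finite right $B$-dimension.

\subsection{Bounded cohomology}\label{sec.bounded}

In this paper, a \emph{coefficient module} for a countable group $\Gamma$ is a separable Banach space $E$ with a predual $E_*$ and a representation $\sigma$ of $\Gamma$ by weak$^*$ continuous linear isometries. It is \emph{mixing} if $g \mapsto \langle \sigma(g)\xi,\varphi\rangle$ belongs to $c_0(\Gamma)$ for all $\xi \in E$ and $\varphi \in E_*$. For every standard $\sigma$-finite measure space $Z$, the space $L^\infty(Z,E)$ is the dual of $L^1(Z,E_*)$.

We denote by $C^k_b(\Gamma,E)$ the space of bounded equivariant maps $\Gamma^{k+1} \to E$. The cohomology of this complex for the differential
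$$(d\omega)(g_0,\ldots,g_{k+1}) = \sum_{i=0}^{k+1} (-1)^i \, \omega(g_0,\ldots,\widehat{g_i},\ldots,g_{k+1})$$
is $H^*_b(\Gamma,E)$. For a countable pmp equivalence relation $\cR$, let $\cR^{(k)}$ be the measure space of $(k+1)$-tuples of equivalent points. The same formula turns $L^\infty(\cR^{(k)})$, $k \geq 0$, into a complex, with cohomology $H^*_b(\cR)$. For the orbit relation of a free action $\Gamma \actson X$, this is the usual $H^*_b(\Gamma,L^\infty(X))$.

\subsection{Double complexes}

By a \emph{double complex}, we mean a family of vector spaces $C^{k,l}$, $k,l \geq -1$, with commuting differentials $d' : C^{k,l} \to C^{k+1,l}$ and $d'' : C^{k,l} \to C^{k,l+1}$. Its two \emph{edges} are the complexes $(C^{k,-1})_{k \geq 0}$ and $(C^{-1,l})_{l \geq 0}$. We call it \emph{$d''$-exact} if
$$0 \to C^{k,-1} \to C^{k,0} \to C^{k,1} \to \cdots$$
is exact for every $k \geq 0$. We define $d'$-exactness symmetrically.

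\begin{lemma}\label{lem.double}
Let $(C^{k,l})$ be a $d''$-exact double complex.
\begin{enumerate}
\item\label{double1} If it is also $d'$-exact, then its two edges have isomorphic cohomology.
\item\label{double2} Let $n \geq 1$ and let $f_k \in C^{k,n-1-k}$, $-1 \leq k \leq n$, satisfy $f_{-1} = 0$ and $d' f_{k-1} = d'' f_k$ for $0 \leq k \leq n$. Then $f_n \in d'(C^{n-1,-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement \ref{double1} is the standard fact that both edges compute the cohomology of the total complex of $(C^{k,l})_{k,l \geq 0}$.

To prove \ref{double2}, put $b_{-1} = 0$. We construct $b_k \in C^{k,n-2-k}$, $0 \leq k \leq n-1$, such that $d''(f_k - d' b_{k-1}) = 0$ for all $0 \leq k \leq n$. This equality holds for $k = 0$. If it holds for some $k < n$, exactness gives $b_k$ with $f_k = d' b_{k-1} + d'' b_k$. Then $d'' f_{k+1} = d' f_k = d'' d' b_k$, as required. Since $d''$ is injective on $C^{n,-1}$, we end with $f_n = d' b_{n-1}$.
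\end{proof}

\subsection{Exactness and proper proximality}\label{sec.pp}

By \cite{Oz00}, a countable group $\Gamma$ is exact if and only if there are finite sets $F_j \subset \Gamma$ and maps $\mu_j : \Gamma \to \Prob(F_j)$ such that
\begin{equation}\label{eq.exact}
\lim_j \; \sup_{x \in \Gamma} \; \sum_{t \in \Gamma} |\mu_j(xh)(t) - \mu_j(x)(ht)| = 0 \quad\text{for all}\;\; h \in \Gamma \; .
\end{equation}
Weakly amenable groups are exact (see \cite[Chapter 12]{BO08}).

Let $\Gamma \times \Gamma$ act on $\ell^\infty(\Gamma)$ by $((g,h) \cdot F)(x) = F(g^{-1}xh)$. This induces an action on the abelian von Neumann algebra $\cD = (\ell^\infty(\Gamma)/c_0(\Gamma))^{**}$. Let $\cD_0 \subset \cD$ be the fixed point algebra of $\{e\} \times \Gamma$. By \cite[Theorem 4.3]{BIP18}, an infinite group $\Gamma$ is \emph{properly proximal} if and only if $\cD_0$ has no $(\Gamma \times \{e\})$-invariant state.

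\begin{thm}[{\cite[Theorems 1.4 and 1.5]{BIP18}}]\label{thm.BIP}
Let $\Gamma \actson (X,\mu)$ be a free ergodic pmp action of a properly proximal group. Every weakly compact Cartan subalgebra of $L^\infty(X) \rtimes \Gamma$ is unitarily conjugate to $L^\infty(X)$. If $\Gamma$ is also weakly amenable, this holds for every Cartan subalgebra.
\end{thm}

\section{The coupling of two Cartan subalgebras}\label{sec.coupling}

Fix Cartan subalgebras $A = L^\infty(X,\mu)$ and $B = L^\infty(Y,\nu)$ of a II$_1$ factor $M$, with equivalence relations $\cR$ and $\cS$. Put $\cZ = A \vee JBJ \subset B(L^2(M))$. A bimodule is called finitely generated if it is the closed linear span of $A F B$ for some finite set $F$.

\begin{defi}\label{def.finite-type}
The pair $(A,B)$ is of \emph{finite type} if there is an abelian von Neumann algebra $\cC$ with $\cZ \subset \cC \subset B(L^2(M))$ and with the following properties.
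\begin{enumerate}
\item There are countable subgroups $G < \cN_M(A)$ and $H < \cN_M(B)$ such that $(A \cup G)'' = M = (B \cup H)''$ and such that $G$ and $JHJ$ normalize $\cC$.
\item There are countably many projections $e_r \in \cC$ with sum $1$ such that $\cC e_r = \cZ e_r$ and such that every $e_r L^2(M)$ is a finitely generated $A$-$B$-bimodule.
\end{enumerate}
\end{defi}

If $L^2(M)$ is itself a finitely generated $A$-$B$-bimodule, we can take $\cC = \cZ$. Being of finite type is symmetric in $A$ and $B$ (replace $\cC$ by $J\cC J$) and only depends on their unitary conjugacy classes.

The choice of $G$ and $H$ is immaterial. Indeed, every $w \in \cN_M(A)$ is a sum $\sum_{u \in G} u a_u$, where the $a_u \in A$ are partial isometries and the $u a_u$ have orthogonal initial projections and orthogonal final projections. For $c \in \cC$, we get $w c w^* = \sum_u u a_u c a_u^* u^* \in \cC$. The same applies to $B$. When $M = A \rtimes \Gamma$, we always take for $G$ the group $\{u_g \mid g \in \Gamma\}$ of canonical unitaries and identify it with $\Gamma$.

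For the rest of this section, assume that $(A,B)$ is of finite type. We let $(u,v) \in G \times H$ act on $\cC$ by conjugation with $uJvJ$. The first statement below is proved as in \cite[Lemma 2.1]{Zh26}.

\begin{lemma}\label{lem.invariants}
We have $\cC^G = JBJ$ and $\cC^H = A$. The algebra $\cC$ has constant finite multiplicity $d$ on $L^2(M)$.
\end{lemma}

\begin{proof}
An element of $\cC^G$ commutes with $A$ and $G$, so that it belongs to $M' = JMJ$. It also commutes with $JBJ$, which is maximal abelian in $JMJ$. Thus $\cC^G = JBJ$, and symmetrically $\cC^H = A$. In particular, $\cC^{G \times H} \subset M \cap M' = \C 1$. The multiplicity function of $\cC$ is finite under every $e_r$. It is $(G \times H)$-invariant and therefore constant.
\end{proof}

So we can write $\cC = L^\infty(Z,\zeta)$ and $L^2(M) = L^2(Z,\zeta) \ot \C^d$ for a standard probability space $(Z,\zeta)$. We get a nonsingular action $G \times H \actson Z$. The inclusions $A \subset \cC$ and $JBJ \subset \cC$ give nonsingular factor maps $p : Z \to X$ and $q : Z \to Y$ satisfying
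\begin{equation}\label{eq.equivariant}
p(uvz) = u \, p(z) \quad\text{and}\quad q(uvz) = v \, q(z) \quad\text{for all}\;\; u \in G, v \in H \; .
\end{equation}
If $U \subset X$ is the set of fixed points of $u \in G$, then $u 1_U$ commutes with $A$ and thus belongs to $A \subset \cC$. So $u$ acts trivially on $\cC 1_U$. Reasoning in the same way for $H$, we find that
\begin{equation}\label{eq.principal}
u \, p(z) = p(z) \;\Rightarrow\; uz = z \qquad\text{and}\qquad v \, q(z) = q(z) \;\Rightarrow\; vz = z \; .
\end{equation}
After discarding null sets, \eqref{eq.equivariant} and \eqref{eq.principal} hold everywhere. Then $p$ maps $Gz$ bijectively onto $[p(z)]$, and $q$ maps $Hz$ bijectively onto $[q(z)]$.

\begin{lemma}\label{lem.recurrent}
Assume that $M = A \rtimes \Gamma$ and let $E$ be a mixing coefficient module for $\Gamma$. If there is a nonzero $\Gamma$-equivariant $f \in L^\infty(Z,E)$, then $A$ and $B$ are unitarily conjugate.
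\end{lemma}

\begin{proof}
Since $E$ is separable, the essential range of $f$ contains a vector $\xi \neq 0$. The set $D_0 = \{z \mid \|f(z)-\xi\| < \|\xi\|/4\}$ is nonnegligible. If $gD_0 \cap D_0$ is nonnegligible, then $\|\sigma(g)\xi - \xi\| < \|\xi\|/2$. Because $\sigma(g)\xi \to 0$ weak$^*$ as $g \to \infty$, this only happens for finitely many $g$. The action of $\Gamma$ on $X$, and hence on $Z$, is essentially free. So there is a nonnegligible $D \subset D_0$ whose translates are disjoint.

For $c \in \cC 1_D$, the operator $\widetilde{c} = \sum_g u_g c u_g^*$ belongs to $\cC^\Gamma = JBJ$ and satisfies $\widetilde{c}\, 1_D = c$. Thus $\cC 1_D = JBJ 1_D$. The nonzero $A$-$B$-bimodule $1_D L^2(M) = L^2(D) \ot \C^d$ is therefore generated by $d$ vectors as a right $B$-module. We conclude by Popa's criterion.
\end{proof}

\section{Amenability of the coupling}\label{sec.amenable}

We start with a construction that applies to any two Cartan subalgebras and any integer $d \geq 1$. We let $M$ act on the first tensor factor of $L^2(M) \ot \C^d$ and view its vectors as $\C^d$-valued functions on $\cR$. Every such vector $\eta$ has a finite spectral measure $\zeta_\eta$ on $X \times Y$, given by $\zeta_\eta(U \times V) = \|1_U \, \eta \, 1_V\|^2$.

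Let $\cK \subset M_d(\C)$ be the set of scalar multiples of unitary matrices. If $W : X \times Y \to M_d(\C)$ is Borel and $\int \|W\|^2 d\zeta_\eta < \infty$, the functional calculus in $\cZ \ot M_d(\C)$ defines a vector $W\eta$ with $\|W\eta\|^2 \leq \int \|W\|^2 d\zeta_\eta$. If $W$ takes values in $\cK$, then $\zeta_{W\eta} = \|W\|^2 \zeta_\eta$.

Fix a refining sequence $\cP_j$ of finite Borel partitions of $Y$ that generates the Borel $\sigma$-algebra. For $V \in \cP_j$, put
$$t_j^\eta(x,x',V) = \|(\eta 1_V)(x,x')\|^2 \quad\text{and}\quad s_j^\eta(x,V) = \sum_{x' \in [x]} t_j^\eta(x,x',V) \; .$$
By \eqref{eq.FM}, we have $\zeta_\eta(U \times V) = \int_U s_j^\eta(x,V) \, d\mu(x)$. For $y \in V \in \cP_j$, define the probability measure
$$m_j^\eta(x,y) = \frac{t_j^\eta(x,\,\cdot\,,V)}{s_j^\eta(x,V)} \in \Prob([x]) \; .$$
The denominator is nonzero $\zeta_\eta$-a.e. Where it vanishes, we put $m_j^\eta(x,y) = \delta_x$.

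\begin{lemma}\label{lem.key}
Let $\eta \in L^2(M) \ot \C^d$.
\begin{enumerate}
\item\label{key1} For $u \in \cN_M(A)$, we have $m_j^{u\eta}(ux,y) = m_j^\eta(x,y)$ for $\zeta_\eta$-a.e.\ $(x,y)$.
\item\label{key2} If $\eta' = W\eta$, where $W : X \times Y \to \cK$ is square integrable for $\zeta_\eta$, then
$$\lim_j \int_{X \times Y} \|m_j^{\eta'} - m_j^\eta\|_1 \, d\zeta_{\eta'} = 0 \; .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Statement \ref{key1} follows from \eqref{eq.FM}, because $(u\eta)1_V = u(\eta 1_V)$.

To prove \ref{key2}, fix $\varepsilon > 0$. The finite unions of rectangles $U \times V$, with $U \subset X$ Borel and $V \in \bigcup_j \cP_j$, form an algebra that generates the Borel $\sigma$-algebra of $X \times Y$. So there is a simple function $W_0 : X \times Y \to \cK$, with level sets in this algebra, such that $\eta_0 = W_0 \eta$ satisfies $\|\eta' - \eta_0\| < \varepsilon$.

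For $j$ large enough and $V \in \cP_j$, the restriction of $W_0$ to $X \times V$ is a function $W_0(x,V)$ of $x$ alone. Then
$$(\eta_0 1_V)(x,x') = W_0(x,V) \, (\eta 1_V)(x,x') \; .$$
Since $W_0(x,V)$ is a multiple of a unitary, we get $t_j^{\eta_0} = \|W_0\|^2 \, t_j^\eta$ and thus $t_j^{\eta_0} = s_j^{\eta_0} \, m_j^\eta$. Computing norms in $L^1(\cR \times \cP_j)$ and $L^1(X \times \cP_j)$, we obtain
\begin{align*}
\int \|m_j^{\eta'} - m_j^\eta\|_1 \, d\zeta_{\eta'} = \|t_j^{\eta'} - s_j^{\eta'} m_j^\eta\|_1
&\leq \|t_j^{\eta'} - t_j^{\eta_0}\|_1 + \|s_j^{\eta_0} - s_j^{\eta'}\|_1 \\
&\leq 2 \, \|t_j^{\eta'} - t_j^{\eta_0}\|_1 \leq 2\varepsilon \, (2\|\eta'\| + \varepsilon) \; .
\end{align*}
The last step uses the Cauchy-Schwarz inequality and the fact that $\eta \mapsto (\eta 1_V)_{V \in \cP_j}$ is an isometry.
\end{proof}

\begin{prop}\label{prop.amenable}
Assume that $(A,B)$ is of finite type and use the notation of Section \ref{sec.coupling}. There are measurable maps $z \mapsto m_j(z) \in \Prob([p(z)])$ such that
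$$\lim_j \|m_j(uz) - m_j(z)\|_1 = 0 \quad\text{for all $u \in G$ and a.e.\ $z \in Z$.}$$
The same holds with $q$ and $H$ instead of $p$ and $G$.
\end{prop}

\begin{proof}
Write $e_r = 1_{Z_r}$ and $\pi(z) = (p(z),q(z))$. Because $\cC e_r = \cZ e_r$, every measurable function on $Z_r$ is a.e.\ a Borel function of $\pi(z)$. Since $G$ normalizes $\cZ$ and $\cC$, the same is true on $uZ_r$ for every $u \in G$.

Using $L^2(M) = L^2(Z) \ot \C^d$ and an orthonormal basis $(\delta_i)$ of $\C^d$, define
$$\xi = \sum_{i=1}^d (1 \ot \delta_i) \ot \delta_i \in L^2(M) \ot \C^d \quad\text{and}\quad \eta_r = e_r \xi \; .$$
The spectral measure of $\eta_r$ is $d \cdot \pi_*(\zeta|_{Z_r})$. We put
$$m_j(z) = m_j^{\eta_r}(\pi(z)) \quad\text{for}\;\; z \in Z_r \; .$$

Fix $u \in G$. As a unitary that normalizes $L^\infty(Z)$, it acts on $L^2(Z,\C^d)$ by $(u\eta)(z) = W_u(z) \, \eta(u^{-1}z)$, where $W_u(z)$ is a unitary matrix multiplied by the square root of a Radon-Nikodym derivative. It follows that $u\xi = W_u^T \xi$, where the transpose $W_u^T(z) \in \cK \setminus \{0\}$ acts on the last tensor factor.

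Fix $r,s$ and put $F = Z_s \cap uZ_r$ and $\eta' = 1_F \, u\xi$. The measure $\zeta_{\eta'}$ is equivalent to $\pi_*(\zeta|_F)$, and
$$\eta' = (1_F W_u^T) \, \eta_s \quad\text{and}\quad \eta' = 1_F \, (u\eta_r) \; .$$
By the first paragraph, both multipliers can be viewed as $\cK$-valued Borel functions on $X \times Y$. Applying Lemma \ref{lem.key}\ref{key2} twice, we get that
$$\|m_j^{\eta_s}(\pi(z)) - m_j^{u\eta_r}(\pi(z))\|_1 \to 0 \quad\text{in measure on $F$.}$$
For a.e.\ $z \in F$, the first term equals $m_j(z)$ and, by Lemma \ref{lem.key}\ref{key1}, the second equals $m_j(u^{-1}z)$. The sets $F$ cover $Z$, so that $\|m_j(z) - m_j(u^{-1}z)\|_1 \to 0$ in measure. Since $G$ is countable, a subsequence converges a.e.\ for all $u \in G$. The last statement follows by symmetry.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec.A}

Let $(A,B)$ be of finite type. We treat two situations at once: either $E = \C$ with the trivial action $\sigma$ of $G$, or $M = A \rtimes \Gamma$ and $(E,\sigma)$ is a coefficient module for $G = \Gamma$.

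For $k,l \geq -1$, put
$$Z^{k,l} = \bigl\{(z,\vec{x},\vec{y}) \bigm| z \in Z , \; \vec{x} \in [p(z)]^{k+1} , \; \vec{y} \in [q(z)]^{l+1} \bigr\} \; .$$
We equip $Z^{k,l}$ with the integral over $\zeta$ of the counting measures. Let $C^{k,l}$ be the space of all $f \in L^\infty(Z^{k,l},E)$ satisfying
$$f(uvz,\vec{x},\vec{y}) = \sigma(u) f(z,\vec{x},\vec{y}) \quad\text{a.e., for all}\;\; u \in G, v \in H \; .$$
The usual alternating sums in the variables $\vec{x}$ and $\vec{y}$ define commuting differentials $d'$ and $d''$.

\begin{prop}\label{prop.exact}
The double complex $(C^{k,l})$ is $d'$-exact and $d''$-exact.
\end{prop}

\begin{proof}
For $y \in [q(z)]$, let $z^y$ be the unique point of $Hz$ with $q(z^y) = y$. Then $p(z^y) = p(z)$ and $(uvz)^y = u z^y$. Take $m_j$ as in Proposition \ref{prop.amenable}. We may assume that the convergence holds on a conull $(G \times H)$-invariant set.

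Let $k,l \geq 0$ and $f \in C^{k,l}$. Writing $\vec{y} = (y_0,\ldots,y_l)$, define $T_j f \in L^\infty(Z^{k-1,l},E)$ by
$$(T_j f)(z,x_1,\ldots,x_k,\vec{y}) = \sum_{x \in [p(z)]} m_j(z^{y_0})(x) \; f(z,x,x_1,\ldots,x_k,\vec{y}) \; .$$
Since the $m_j(z)$ are probability measures, we have $\|T_j f\|_\infty \leq \|f\|_\infty$ and $d' T_j f + T_j d' f = f$. Moreover,
$$\|(T_j f)(uvz,\vec{x},\vec{y}) - \sigma(u) (T_j f)(z,\vec{x},\vec{y})\| \leq \|f\|_\infty \, \|m_j(u z^{y_0}) - m_j(z^{y_0})\|_1 \; ,$$
and the right hand side is bounded and tends to $0$ a.e. Let $Tf$ be the weak$^*$ limit of $T_j f$ along a fixed free ultrafilter. The differentials and the action of $G \times H$ are weak$^*$ continuous. So $Tf \in C^{k-1,l}$ and $d' T f + T d' f = f$. As $d'$ is clearly injective on $C^{-1,l}$, this proves $d'$-exactness.

For $d''$-exactness, we average in the same way over a variable $y \in [q(z)]$. We use the second family of measures in Proposition \ref{prop.amenable}, evaluated at the unique point of $Gz$ that lies over $x_0$. This point does not change when $z$ is replaced by $uz$, and the same estimate applies.
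\end{proof}

We next describe the edge $(C^{k,-1})$. If $f \in C^{k,-1}$ and $w_0,\ldots,w_k \in G$, the function $z \mapsto f(z,w_0 p(z),\ldots,w_k p(z))$ is $H$-invariant. By Lemma \ref{lem.invariants}, it is a function of $p(z)$. Therefore,
\begin{equation}\label{eq.edge}
C^{k,-1} = \bigl\{ f \in L^\infty(\cR^{(k+1)},E) \bigm| f(ux,\vec{x}) = \sigma(u) f(x,\vec{x}) \;\text{for all}\; u \in G \bigr\} \; .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $E = \C$. The functions in \eqref{eq.edge} then do not depend on the first variable, so that $C^{k,-1} = L^\infty(\cR^{(k)})$ as complexes. Symmetrically, $C^{-1,l} = L^\infty(\cS^{(l)})$. The theorem follows from Proposition \ref{prop.exact} and Lemma \ref{lem.double}\ref{double1}.
\end{proof}

\section{Proof of Theorem \ref{thmB}}

\begin{thm}\label{thm.pp}
Let $\Gamma$ be a countably infinite exact group. If $H^n_b(\Gamma,E) \neq 0$ for some $n \geq 1$ and some mixing coefficient module $E$, then $\Gamma$ is properly proximal.
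\end{thm}

\begin{proof}
We use the notation of Section \ref{sec.pp}. Assume that $\psi$ is a $(\Gamma \times \{e\})$-invariant state on $\cD_0$ and let $\omega \in C^n_b(\Gamma,E)$ be a cocycle. We prove that $\omega$ is the coboundary of a bounded cochain.

Let $V$ be the dual Banach space of bounded linear maps $E_* \to \cD$. It is a $\cD$-module. Denoting by $\sigma_*$ the representation of $\Gamma$ on $E_*$ whose contragredient is $\sigma$, we let $\Gamma \times \Gamma$ act on $V$ by the weak$^*$ continuous isometries
$$((g,h) \cdot v)(\varphi) = (g,h) \cdot v(\sigma_*(g)^{-1}\varphi) \; .$$
A bounded function $F : \Gamma \to E$ defines $[F] \in V$, sending $\varphi$ to the class of $x \mapsto \langle F(x),\varphi\rangle$. On these elements, the action reads $((g,h) \cdot F)(x) = \sigma(g) F(g^{-1}xh)$. For $k,l \geq -1$, let $D^{k,l}$ be the space of bounded $(\Gamma \times \Gamma)$-equivariant maps $\Gamma^{k+1} \times \Gamma^{l+1} \to V$, with the usual differentials $d'$ and $d''$.

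We claim that this double complex is $d''$-exact. Take $\mu_j$ as in \eqref{eq.exact} and let $a_j(s,t) \in \cD$ be the class of the function $x \mapsto \mu_j(s^{-1}x)(t)$. These elements are positive, they vanish for $t \notin F_j$, and $\sum_t a_j(s,t) = 1$. By \eqref{eq.exact},
\begin{equation}\label{eq.almost}
\lim_j \; \Bigl\| \sum_{t \in \Gamma} \bigl| (g,h) \cdot a_j(s,t) - a_j(gs,ht) \bigr| \, \Bigr\| = 0 \quad\text{for all}\;\; g,h,s \in \Gamma \; .
\end{equation}
Since $\cD$ is abelian, we have $\|\sum_t c_t v_t\| \leq \|\sum_t |c_t| \, \| \, \sup_t \|v_t\|$ for all finite families $c_t \in \cD$ and $v_t \in V$. For $k,l \geq 0$ and $f \in D^{k,l}$, we can thus define
$$(Tf)(\vec{g},h_1,\ldots,h_l) = \lim_j \sum_{t \in \Gamma} a_j(g_0,t) \, f(\vec{g},t,h_1,\ldots,h_l) \; ,$$
as a weak$^*$ limit along a fixed free ultrafilter. The map $Tf$ is bounded, and it is equivariant by \eqref{eq.almost}. Also, $d'' T f + T d'' f = f$. Since $d''$ is injective on $D^{k,-1}$, the claim follows.

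For $k,l \geq -1$ with $k + l = n-1$, put
$$\omega_k(g_0,\ldots,g_k,h_0,\ldots,h_l) = \bigl[\, x \mapsto \omega(g_0,\ldots,g_k,xh_0,\ldots,xh_l) \,\bigr] \; .$$
The equivariance of $\omega$ gives $\omega_k \in D^{k,l}$. The cocycle identity for $\omega$ gives
$$d' \omega_{k-1} + (-1)^{k+1} d'' \omega_k = 0 \quad\text{for}\;\; 0 \leq k \leq n \; .$$
Because $\omega(xh_0,\ldots,xh_n) = \sigma(x) \omega(h_0,\ldots,h_n)$ and $E$ is mixing, we have $\omega_{-1} = 0$. After changing the signs of some $\omega_k$, Lemma \ref{lem.double}\ref{double2} applies. We find $b \in D^{n-1,-1}$ such that $\omega_n = d' b$.

The values of $b$ are fixed by $\{e\} \times \Gamma$, so that they are maps from $E_*$ to $\cD_0$. Define $\beta : \Gamma^n \to E$ by $\beta(\vec{g}) = \psi \circ b(\vec{g})$. Then $\beta$ is bounded, and it is equivariant because $\psi$ is invariant. Finally, $\omega_n(\vec{g})$ is the class of the constant function $\omega(\vec{g})$. So $d\beta = \omega$.
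\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Cases \ref{B2} and \ref{B3} follow from Theorems \ref{thm.pp} and \ref{thm.BIP}.

In case \ref{B1}, assume that $A$ and $B$ are not unitarily conjugate. Consider the double complex of Section \ref{sec.A} with coefficients in $E$. If $f \in C^{-1,l}$ and $v_0,\ldots,v_l \in H$, then $z \mapsto f(z,v_0 q(z),\ldots,v_l q(z))$ is a bounded $\Gamma$-equivariant map from $Z$ to $E$. It vanishes by Lemma \ref{lem.recurrent}. So the edge $(C^{-1,l})$ is zero. By Proposition \ref{prop.exact} and Lemma \ref{lem.double}\ref{double1}, the edge $(C^{k,-1})$ has zero cohomology.

Using \eqref{eq.edge} and the freeness of $\Gamma \actson X$, define $\iota : C^k_b(\Gamma,E) \to C^{k,-1}$ and $\rho : C^{k,-1} \to C^k_b(\Gamma,E)$ by
\begin{align*}
(\iota\omega)(x,g_0^{-1}x,\ldots,g_k^{-1}x) &= \omega(g_0,\ldots,g_k) \; , \\
(\rho f)(g_0,\ldots,g_k) &= \int_X f(x,g_0^{-1}x,\ldots,g_k^{-1}x) \, d\mu(x) \; .
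\end{align*}
The map $\rho f$ is equivariant because $\mu$ is invariant. Both $\iota$ and $\rho$ commute with the differentials, and $\rho \circ \iota = \id$. It follows that $H^n_b(\Gamma,E) = 0$, contrary to our assumption.
\end{proof}

\section{Examples of pairs of finite type}\label{sec.examples}

\begin{prop}\label{prop.examples}
The following pairs of Cartan subalgebras $A,B \subset M$ are of finite type.
\begin{enumerate}
\item\label{ex1} $M = L_\Omega(\cG)$ is a twisted group II$_1$ factor, and $A = L_\Omega(\Sigma)$ and $B = L_\Omega(\Sigma')$ are Cartan subalgebras given by normal subgroups $\Sigma,\Sigma' \lhd \cG$.
\item\label{ex2} $M = M_0^{Q} \rtimes Q$ is the crossed product for the Bernoulli action of a countably infinite group $Q$ with base a II$_1$ factor $M_0$, and $A = A_0^Q$ and $B = (wA_0w^*)^Q$, where $A_0 \subset M_0$ is a Cartan subalgebra and $w \in M_0$ is any unitary.
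\end{enumerate}
\end{prop}

\begin{proof}
\ref{ex1} For every coset $r \in \cG/\Sigma\Sigma'$, let $e_r$ be the projection of $L^2(M) = \ell^2(\cG)$ onto $\ell^2(r)$. These projections commute with $\cZ$ and are permuted by left and right multiplication with the canonical unitaries. For $g \in r$, we have $r = \Sigma g \Sigma'$, so that the bimodule $\ell^2(r)$ is generated by one vector. Let $\cC$ be generated by $\cZ$ and the $e_r$, and let $G = H$ be the group generated by the canonical unitaries.

\ref{ex2} Put $P = M_0^Q$ and $B_0 = wA_0w^*$. By \cite{FM77}, $A_0 \vee JA_0J$ is maximal abelian in $B(L^2(M_0))$. Conjugating by $JwJ$, the same holds for $A_0 \vee JB_0J$. Taking infinite tensor products, $A \vee JBJ$ acts on $L^2(P)$ as a maximal abelian algebra. So $L^2(P)$ is generated by one vector as an $A$-$B$-bimodule.

For $r \in Q$, let $e_r$ be the projection onto $L^2(P)u_r$. Since $u_r$ normalizes $B$, this bimodule is also generated by one vector. Let $\cC$ be generated by $\cZ$ and the $e_r$. It is normalized by left and right multiplication with the $u_r$, by $\cN_P(A)$ and by $J\cN_P(B)J$. This provides the groups $G$ and $H$.
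\end{proof}

The factors of \cite[Section 6]{KV15} are twisted group von Neumann algebras of the groups $(H_1 \times H_2)^{(\Gamma)} \rtimes (\Gamma \times \Gamma)$, in the notation of that paper. Their Cartan subalgebras $B(P_1)$ come from normal subgroups, so that \ref{ex1} applies to any two of them, including those that are not of group measure space type. In \ref{ex2}, the argument in the last proposition of \cite[Section 5]{KV15} shows that $A$ and $B$ are not unitarily conjugate unless $w$ normalizes $A_0$.

\begin{rem}
Every acylindrically hyperbolic group satisfies $H^2_b(\Gamma,\ell^2(\Gamma)) \neq 0$, see \cite{HO13}. For a direct product of two infinite groups, this space vanishes \cite{MS06}. But a product of $m$ groups with $H^2_b(\Gamma_i,\ell^2(\Gamma_i)) \neq 0$ satisfies the hypothesis of Theorem \ref{thmB} in degree $2m$. Indeed, the seminorm on $H^2_b(\Gamma_i,\ell^2(\Gamma_i))$ is a norm \cite{Mo01}. So every nonzero class pairs nontrivially with an $\ell^1$-homology class, and this pairing is multiplicative for cross products.
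\end{rem}

\begin{rem}
Two things separate our results from the conjecture of Popa and Vaes. First, the homotopies in Proposition \ref{prop.exact} are weak$^*$ limits of averages, so that they only apply to bounded cochains. A class in $\ell^2$-cohomology need not have a bounded representative.

Second, although Lemma \ref{lem.key} holds for arbitrary pairs of Cartan subalgebras, we use it together with an equivariant decomposition of the fibers of $L^2(M)$ over $X \times Y$ into finite dimensional spaces. We do not know whether Theorems \ref{thmA} and \ref{thmB}\ref{B1} hold without such a decomposition.
\end{rem}

\end{document}
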